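# Noncommutative pseudo-Cartan inclusions and their quotients by regular ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Fuller, Pitts and Reznikoff proved that the quotient of a pseudo-Cartan inclusion $B\subseteq A$ by a regular ideal is pseudo-Cartan, and that the Cartan envelope commutes with this quotient. Their subalgebra $B$ is abelian. We prove the theorem for arbitrary $B$, assuming only that the inclusion is regular and that $B$ detects ideals in all intermediate algebras. To do so, we construct a unique noncommutative Cartan envelope. We also show that every such inclusion is aperiodic and has a unique pseudo-expectation, which answers a question of Zarikian. Finally, we determine exactly when a pseudo-expectation describes the regular ideals of $A$, and we extend the permanence results for quotients to non-regular inclusions.

## 1. Introduction

An *inclusion* $(A,B)$ is a C\*-algebra $A$ with a C\*-subalgebra $B$ that contains an approximate unit of $A$. Its normalizers form the $*$-semigroup
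$$N(A,B)=\{n\in A: nBn^*\cup n^*Bn\subseteq B\}.$$
The inclusion is *regular* if $N(A,B)$ has dense span. An ideal $J$ is *regular* if $J=J^{\perp\perp}$, and $\operatorname{Reg}(A)$ is the Boolean algebra of regular ideals. Annihilators of ideals of $B$ are taken in $B$ unless indicated otherwise.

A *pseudo-expectation* is a completely positive contraction from $A$ to the injective envelope $I(B)$ that fixes $B$. Pseudo-expectations exist and are $B$-bimodule maps.

The inclusion has the *ideal intersection property* if every nonzero ideal of $A$ meets $B$ nontrivially. It is *hereditarily essential* if $(C,B)$ has this property for every intermediate C\*-algebra $C$. This holds if and only if all pseudo-expectations are faithful ([PZ, Theorem 3.5]; see [Z1, §1.3] for the nonunital case).

The inclusion is *aperiodic* if, for every $a\in A$, every nonzero hereditary subalgebra $D\subseteq B$ and every $\varepsilon>0$, there is a positive norm-one $d\in D$ with $\operatorname{dist}(dad,B)<\varepsilon$.

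### Previous results

* For abelian $B$, Pitts [P1, P2] showed that a regular inclusion has a Cartan envelope if and only if it has a unique pseudo-expectation and this is faithful. Such inclusions are called *pseudo-Cartan*.
* Brown, Fuller, Pitts and Reznikoff [BFPR, Theorems 3.16 and 4.6] showed that a pseudo-Cartan inclusion and its envelope have isomorphic lattices of regular ideals. They also showed that quotients by regular ideals are pseudo-Cartan, and that the envelope of the quotient is a quotient of the envelope.
* Exel [E] showed that $J\mapsto J\cap B$ identifies $\operatorname{Reg}(A)$ with the invariant regular ideals of $B$. He assumed the ideal intersection property and the condition (INV): $\overline{\operatorname{span}}\,A(J\cap B)=\overline{\operatorname{span}}\,(J\cap B)A$ for all ideals $J$. For regular inclusions with a faithful *invariant* pseudo-expectation, [BFPR, Theorem 3.11] expresses the inverse map through the pseudo-expectation.
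* Zarikian showed that a hereditarily essential inclusion can have several pseudo-expectations, and asked whether this can happen for regular inclusions [Z1, Question 3.2.1]. Uniqueness was known for abelian or simple $B$ and for twisted reduced crossed products; see [Z1]. Kwaśniewski and Meyer [KM3] recently proved uniqueness and aperiodicity for *topologically graded* regular hereditarily essential inclusions.
* Aperiodicity implies uniqueness of the pseudo-expectation [KM2, Theorem 3.6]. The converse is asked in [KM2, Remark 7.5] and again in [Z2].

### New results

**Definition.** A *Cartan envelope* of a regular inclusion $(A,B)$ is an inclusion $(A_1,B_1)$, together with an embedding $A\subseteq A_1$ with $B\subseteq B_1$, such that:

* **(E1)** $(A_1,B_1)$ is regular and aperiodic, and has a faithful conditional expectation $E:A_1\to B_1$;
* **(E2)** $N(A,B)\subseteq N(A_1,B_1)$;
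* **(E3)** $A_1=C^*(A\cup E(A))$;
* **(E4)** the embedding $B\subseteq I(B)$ extends to an injective $*$-homomorphism $B_1\to I(B)$.

Inclusions satisfying (E1) are noncommutative Cartan inclusions; see [KM1]. For abelian $B$ the definition gives Pitts's envelope (Remark 5.5).

**Theorem A.** *A regular inclusion $(A,B)$ has a unique pseudo-expectation if and only if it is aperiodic. Moreover, the following are equivalent for a regular inclusion.*

1. *$(A,B)$ is hereditarily essential.*
2. *$B$ has the ideal intersection property in $A$ and in $C^*(B,n)$ for every $n\in N(A,B)$.*
3. *$(A,B)$ is aperiodic and has a faithful pseudo-expectation.*
4. *$(A,B)$ has a unique pseudo-expectation, and it is faithful.*
5. *$(A,B)$ has a Cartan envelope.*

*The Cartan envelope is unique up to an isomorphism of inclusions fixing $A$.*

**Theorem B (main theorem).** *Let $(A,B)$ be regular and hereditarily essential, with Cartan envelope $(A_1,B_1)$ and expectation $E$. Then $J_1\mapsto J_1\cap A$ is a Boolean isomorphism $\operatorname{Reg}(A_1)\to\operatorname{Reg}(A)$, with inverse*
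$$J\longmapsto J_1=\{x\in A_1:E(x^*x)\in (J\cap B)^{\perp\perp_{B_1}}\}.$$
*For every $J\in\operatorname{Reg}(A)$, the inclusion $(A/J,B/(J\cap B))$ is regular and satisfies conditions (1)–(5). Its Cartan envelope is $(A_1/J_1,B_1/(J_1\cap B_1))$.*

For an ideal $K$ of $B$, let $p_K\in I(B)$ be its central support projection. As in [BFPR], for a pseudo-expectation $\Phi$ put
$$L^\Phi_K=\{a\in A:\Phi(a^*a)\in p_KI(B)\}.$$
Consider the condition
$$J^\perp\cap B=(J\cap B)^\perp\quad\text{for all }J\in\operatorname{Reg}(A).\tag{R}$$

**Theorem C.** *Let $(A,B)$ be any inclusion.*

*(a) Condition (R) holds if $(A,B)$ is hereditarily essential. It also holds if (INV) holds and every nonzero regular ideal of $A$ meets $B$ nontrivially.*

*(b) If (R) holds, then $J\mapsto J\cap B$ is a Boolean isomorphism from $\operatorname{Reg}(A)$ onto $\{K\in\operatorname{Reg}(B):KAK^\perp=0\}$.*

*(c) A pseudo-expectation $\Phi$ satisfies $J=L^\Phi_{J\cap B}$ for all $J\in\operatorname{Reg}(A)$ if and only if $\Phi$ is faithful and (R) holds.*

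*(d) Let $(A,B)$ be hereditarily essential, and let $J$ be an ideal such that $K=J\cap B$ is regular. Then $J$ is regular if and only if $(A/J,B/K)$ is hereditarily essential, if and only if $(A/J,B/K)$ has the ideal intersection property. In that case the pseudo-expectations of the quotient are exactly the maps $a+J\mapsto(1-p_K)\Phi(a)$, where $\Phi$ is a pseudo-expectation of $(A,B)$.*

Theorem B removes commutativity from [BFPR, Theorems 3.16 and 4.6], and it does not assume uniqueness of the pseudo-expectation. Theorem A answers Zarikian's question in full, without the grading hypothesis of [KM3]. It also answers the question of [KM2] for regular inclusions; we do not settle that question for non-regular ones.

Regular inclusions satisfy (INV) by [E, Proposition 4.2]. So Theorem C removes the invariance hypothesis from [BFPR, Theorem 3.11], and replaces the remaining hypotheses by necessary and sufficient ones. It also removes regularity of the inclusion from [BFPR, Corollary 4.3], which says that a faithful unique pseudo-expectation passes to quotients by regular ideals. No separability is assumed anywhere.

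## 2. Preliminaries

Write $I=I(B)$. We use the following standard results of Hamana [H1, H2, H3]; see also [BL, §4.2].

* **(I1)** $I$ is an injective C\*-algebra, hence an AW\*-algebra. Every complete contraction $I\to I$ fixing $B$ is the identity. Consequently, if $B\subseteq C\subseteq I$ is a C\*-algebra, then $I=I(C)$, and the inclusion map is the only complete contraction $C\to I$ fixing $B$.
* **(I2)** $B'\cap I=Z(I)$.
* **(I3)** For a hereditary subalgebra $D\subseteq B$, the supremum $p_D\in I$ of an approximate unit of $D$ is a projection, and $p_DIp_D=I(D)$. For $x\in I$, we have $xD=0$ if and only if $xp_D=0$. If $D$ is an ideal, then $p_D$ is central.
* **(I4)** The map $p\mapsto K_p:=B\cap pI$ is a Boolean isomorphism from the central projections of $I$ onto $\operatorname{Reg}(B)$, with inverse $K\mapsto p_K$.

It follows that $p_{K\cap L}=p_Kp_L$ and $p_{K^\perp}=1-p_K$ for all ideals $K,L$ of $B$.

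Let $\mathbb H(B)$ be the set of nonzero hereditary subalgebras of $B$, and write $\operatorname{her}(b)=\overline{bBb}$ for $b\ge0$. If $D\cap K_p=0$, then $DK_p=0$. Therefore
$$\text{each }D\in\mathbb H(B)\text{ contains some }D'\in\mathbb H(B)\text{ with }D'\subseteq K_p\text{ or }D'\subseteq K_{1-p}.\tag{2.1}$$

Let $C$ be any C\*-algebra containing $B$, and let $B^+\subseteq C^+$ be obtained by adjoining a new common unit. For $D\in\mathbb H(B)$ with open projection $q_D\in B^{**}$, and $x\in C^+$, put
$$\|x\|_D=\|q_Dxq_D\|=\sup\{\|dxd'\|:d,d'\in D\text{ contractions}\}.$$
This seminorm decreases when $D$ shrinks.

Call $x\in C$ *locally scalar* if, for all $D\in\mathbb H(B)$ and $\varepsilon>0$, there are $D'\in\mathbb H(D)$ and $\lambda\in\mathbb C$ with $\|x-\lambda\|_{D'}\le\varepsilon$. Call $x$ *negligible* if one can always take $\lambda=0$; this is a form of Kishimoto's condition. By shrinking $D$ successively, one sees that each class is a closed subspace of $C$.

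The next three lemmas are variants of the tools in [KM2]. The first uses the excision technique of [AAP].

**Lemma 2.1.** *Let $e\le q_D$ be a minimal projection of $B^{**}$, let $x\in C^+$ and let $\varepsilon>0$. There is $D'\in\mathbb H(D)$ with $\|x\|_{D'}\le\|exe\|+\varepsilon$. Consequently, $(A,B)$ is aperiodic if and only if every element of $A$ is locally scalar.*

*Proof.* Let $L=\{y\in B^+:ye=0\}$, and let $(u_i)$ be an increasing approximate unit of $L\cap L^*$. Then $\|y(1-u_i)\|\to0$ for $y\in L$, and $u_i\nearrow1-e$ because minimal projections are closed [Pe, 3.13.6].

By Kadison transitivity there is a positive contraction $d\in D$ with $de=e$. The elements $d_i=d(1-u_i)d\in D$ are positive of norm one. Since $Ld\subseteq L$, we have $\|yd_i\|\to0$ for $y\in L$.

Choose contractive functionals $f_i$ on $C^+$ with $f_i(d_ixd_i)=\|d_ixd_i\|$. Let $f$ be a weak\* cluster point of the functionals $f_i(d_i\,\cdot\,d_i)$. Then $f$ vanishes on $C^+u_j$ and $u_jC^+$ for all $j$, so $f(x)=f(exe)$. Hence $\|d_ixd_i\|<\|exe\|+\varepsilon/2$ for some $i$. For $0<\delta<1$, the algebra $D'=\operatorname{her}((d_i-1+\delta)_+)$ satisfies
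$$\|x\|_{D'}\le\|d_ixd_i\|+2\delta\|x\|.$$
Taking $\delta$ small proves the first assertion.

Suppose $\|dad-b\|<\varepsilon$, where $b\in B$ and $d\in D$ is positive of norm one. Take a pure state $\varphi$ of $B$ with $\varphi(d)=1$. Its support $e$ satisfies $e\le q_D$ and $\|e(a-\varphi(b))e\|<\varepsilon$. So aperiodicity implies that every $a$ is locally scalar. The converse follows from $\|dad-\lambda d^2\|\le\|a-\lambda\|_{D'}$ for positive norm-one $d\in D'$. ∎

**Lemma 2.2.** *If $x\in C$ is negligible and $n\in C$ satisfies $nBn^*\cup n^*Bn\subseteq B$, then $n^*xn$ is negligible. In particular, by polarization, the negligible elements form a $B$-bimodule.*

*Proof.* Fix $D$ and $\varepsilon$. If $nD=0$, there is nothing to prove. Otherwise choose $d\in D_+$ with $s=nd^2n^*\ne0$, and choose $0<\delta<\|s\|$. Take $D_1\in\mathbb H(\operatorname{her}((s-\delta)_+))$ with $\|x\|_{D_1}\le\varepsilon$, and a nonzero positive $y\in D_1$.

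Let $g\geq 0$ be continuous with $g(0)=0$ and $g(t)=1/t$ for $t\ge\delta$, so that $sg(s)y=y$. Put
$$c=d^2n^*g(s)\,y\,g(s)nd^2\in D_+.$$
Then $nc=yg(s)nd^2$ and $ncn^*=y\neq0$. Thus $D'=\operatorname{her}(c)$ belongs to $\mathbb H(D)$, and $nq_{D'}=q_{D_1}nq_{D'}$. Hence $\|n^*xn\|_{D'}\le\|n\|^2\varepsilon$. ∎

**Lemma 2.3** (cf. [KM2, §3]). *The only negligible element of $I$ is $0$. If $(A,B)$ is aperiodic, then it has a unique pseudo-expectation $\Phi$, and*
$$\Phi(a)=0\ \Longrightarrow\ \Phi(n^*an)=0\qquad(a\in A,\ n\in N(A,B)).\tag{2.2}$$

*Proof.* Let $X\subseteq I$ be the bimodule of negligible elements. Take $0\ne b\in M_k(B)$, $x\in M_k(X)$ and $0<\varepsilon<\|b\|/2$. Choose a contractive column $c$ over $B$ with $\|bc\|>\|b\|-\varepsilon$, and put $r=(bc)^*/\|bc\|$. Then $b_0=rbc$ is positive of norm $\|bc\|$, and $rxc\in X$. Choose $D\in\mathbb H(\operatorname{her}((b_0-\|b_0\|+\varepsilon)_+))$ with $\|rxc\|_D\le\varepsilon$. Then
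$$\|b+x\|\ge\|b_0+rxc\|_D\ge\|b\|-3\varepsilon.$$
So $b+x\mapsto b$ is a well-defined complete contraction on $B+X$. It extends to a complete contraction $I\to I$, which is the identity by (I1). Hence $X=0$.

Now let $(A,B)$ be aperiodic. Every pseudo-expectation satisfies $\|\Phi(a)-\lambda\|_D\le\|a-\lambda\|_D$. So the difference of the values of two pseudo-expectations at $a$ is negligible, hence zero. Likewise, $\Phi$ kills negligible elements.

Conversely, if $\Phi(a)=0$ and $\|a-\lambda\|_D\le\varepsilon$, then $|\lambda|\le\varepsilon$ and $\|a\|_D\le2\varepsilon$. Thus $\ker\Phi$ is exactly the set of negligible elements, and (2.2) follows from Lemma 2.2. ∎

## 3. Aperiodicity of regular inclusions

We show that a normalizer which is not locally scalar gives two extensions of each irreducible representation in some open subset of $\widehat B$. The two extensions differ by a rotation that is bounded away from the identity. The use of convexity of the numerical range in this context goes back to Kishimoto [K].

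**Lemma 3.1.** *Let $(A,B)$ be an inclusion, and let $n\in N(A,B)$ be a contraction that is not locally scalar. Put $C=C^*(B,n)$. There are $D\in\mathbb H(B)$ and $\varepsilon>0$ with the following property. For every irreducible representation $\pi$ of $B$ with $\pi(D)\neq0$, there are representations $\sigma_\pi,\sigma'_\pi$ of $C$ on $H_\pi$ extending $\pi$, and $\zeta_\pi,\mu_\pi\in\mathbb T$, such that*
$$\sigma'_\pi(n)=\zeta_\pi\sigma_\pi(n),\qquad|1-\zeta_\pi|\ge\varepsilon,\qquad \operatorname{Re}\mu_\pi\langle\xi,\sigma_\pi(n)\xi\rangle\ge\varepsilon$$
*for all unit vectors $\xi\in\overline{\pi(D)H_\pi}$.*

*Proof.* By Lemma 2.1 there are $D$ and $\varepsilon>0$ such that
$$\operatorname{dist}(ene,\mathbb Ce)\ge\varepsilon\quad\text{for every minimal projection }e\le q_D\text{ of }B^{**}.\tag{3.1}$$
By weak\* continuity, $n$ normalizes $B^{**}$ inside $A^{**}$. Let $z\in B^{**}$ be the central cover of $\pi$, and identify $zB^{**}$ with $\mathcal B(H_\pi)$. Fix a rank-one projection $e\le zq_D$.

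Since $ene\ne0$, we have $en^*ne=\gamma e$ with $\gamma>0$. So $u=\gamma^{-1/2}ne$ is a partial isometry with $u^*u=e$. Its range projection $f=\gamma^{-1}nen^*$ lies in $B^{**}$. It is minimal there because $en^*B^{**}ne\subseteq\mathbb Ce$. Since $efe\ne0$, we get $f\le z$. Consequently, for $b\in B^{**}$,
$$nbu^*=\gamma^{-1/2}nben^*\in B^{**}f\subseteq zB^{**},\qquad nbe=(nbu^*)u.\tag{3.2}$$
In particular, $(1-z)nB^{**}e=0$, so $(1-z)nz=0$. The same argument applies to $n^*$. Hence $z$ commutes with $n$.

Choose $v\in zB^{**}$ with $v^*v=e$ and $vv^*=f$. Then $w=v^*u$ is a unitary in $eA^{**}e$. Matrix units of $\mathcal B(H_\pi)$ containing $e$ identify $zA^{**}z$ with $\mathcal B(H_\pi)\mathbin{\overline\otimes}eA^{**}e$. Put $T=nz(1\otimes w^*)$. For $b\in zB^{**}$, (3.2) gives
$$Tbe=nbew^*=(nbu^*)uw^*=(nbu^*)v\in zB^{**}.$$
Since $zB^{**}eB^{**}$ spans a weak\* dense subspace of $zB^{**}$, it follows that $T\in zB^{**}=\mathcal B(H_\pi)$. Thus $nz=T\otimes w$.

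So $x\mapsto xz$ is a $*$-homomorphism $C\to\mathcal B(H_\pi)\otimes_{\min}C^*(w)$. Evaluating at any $\lambda\in\operatorname{sp}(w)$ gives a representation of $C$ on $H_\pi$ that extends $\pi$ and sends $n$ to $\lambda T$.

For a unit vector $\xi\in\overline{\pi(D)H_\pi}$, (3.1) reads
$$|\langle\xi,T\xi\rangle|\cdot\operatorname{dist}(w,\mathbb Ce)\ge\varepsilon.$$
Both factors are at most $1$, so both are at least $\varepsilon$. Hence there are $\lambda,\lambda'\in\operatorname{sp}(w)$ with $|\lambda-\lambda'|\ge\varepsilon$. Let $\sigma_\pi,\sigma'_\pi$ be the corresponding representations, and put $\zeta_\pi=\lambda'/\lambda$.

By the Toeplitz–Hausdorff theorem, the numbers $\langle\xi,\lambda T\xi\rangle$ form a convex set. This set has distance at least $\varepsilon$ from $0$, so some rotation $\mu_\pi$ moves it into $\{\operatorname{Re}\ge\varepsilon\}$. ∎

**Proposition 3.2.** *Let $(A,B)$ be an inclusion and $n\in N(A,B)$. Then $n$ is locally scalar in each of the following cases:*

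*(a) $(A,B)$ has a unique pseudo-expectation;*

*(b) $(C^*(B,n),B)$ has the ideal intersection property.*

*Proof.* Scale $n$ to be a contraction, and suppose it is not locally scalar. Use the notation of Lemma 3.1. Fix one representative of each class in $\widehat B$, and let $U=\{\pi\in\widehat B:\pi(D)\ne0\}$.

(a) For $\pi\notin U$, let $\sigma_\pi=\sigma'_\pi:C\to\mathcal B(H_\pi)$ be any completely positive contraction extending $\pi$. Embed $B$ in $\mathcal M=\prod_{\pi\in\widehat B}\mathcal B(H_\pi)$. Extend $B\subseteq I$ to a completely positive contraction $\Theta:\mathcal M\to I$, which is then a $B$-bimodule map.

For every family $t_\pi\in[0,1]$, the map
$$x\mapsto\Theta\big(((1-t_\pi)\sigma_\pi(x)+t_\pi\sigma'_\pi(x))_\pi\big)$$
extends from $C$ to a pseudo-expectation on $A$. By uniqueness,
$$\Theta\big((t_\pi(\sigma'_\pi(n)-\sigma_\pi(n)))_\pi\big)=0.$$
By linearity this holds for every bounded complex family $(t_\pi)$.

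Take $t_\pi=\mu_\pi/(\zeta_\pi-1)$ on $U$, and $t_\pi=0$ elsewhere. We obtain $\Theta(y)=0$, where $y_\pi=\mu_\pi\sigma_\pi(n)$ on $U$ and $y_\pi=0$ elsewhere. But $\operatorname{Re}(dyd)\ge\varepsilon d^2$ for every $d\in D_+$. Applying $\Theta$ gives $d=0$ for all such $d$, a contradiction.

(b) Fix an integer $m>4/\varepsilon^2$ and put $\delta=\varepsilon/(2m)$. Partition $U$ into finitely many sets $S_1,\dots,S_r$, on each of which $\zeta_\pi$ and $\mu_\pi$ vary by at most $\delta$.

Let $K$ be the ideal of $B$ generated by $D$, and let $M_j=\bigcap_{\pi\in S_j}\ker\pi$. Then $K\cap M_1\cap\dots\cap M_r=0$. Take the least $j$ with $K\cap M_1\cap\dots\cap M_j=0$, and put
$$S=S_j,\qquad M=M_j,\qquad L=K\cap M_1\cap\dots\cap M_{j-1},\qquad D'=D\cap L.$$
Then $L\neq0$ and $L\cap M=0$. Also $D'\ne0$, since otherwise $LD=0$ and hence $LK=0$.

The representations $\rho=\bigoplus_{\pi\in S}\sigma_\pi$ and $\rho'=\bigoplus_{\pi\in S}\sigma'_\pi$ both have kernel $M$ on $B$. We claim that both are faithful on the ideal $C_L$ of $C$ generated by $L$. If $x\in M$, $y\in L$ and $v\in N(C,B)$, then
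$$(xvy)^*(xvy)\in L\cap\ker\rho=0.$$
The normalizers span a dense subspace of $C$, so $MC_L=0$, and thus $M\cap C_L=0$. The ideals $C_L\cap\ker\rho$ and $C_L\cap\ker\rho'$ therefore meet $B$ trivially. By hypothesis they vanish, which proves the claim.

For $\nu\in\mathbb T$, define
$$h(\nu)=\inf\{t\in\mathbb R: d\,(t-\operatorname{Re}(\nu n))\,d\ge0\text{ for all }d\in D'_+\}.$$
The elements being tested lie in $C_L$, so their positivity can be checked in either $\rho$ or $\rho'$. Hence
$$h(\nu)=\sup_{\pi,\xi}\operatorname{Re}\nu\langle\xi,\sigma_\pi(n)\xi\rangle=\sup_{\pi,\xi}\operatorname{Re}\nu\zeta_\pi\langle\xi,\sigma_\pi(n)\xi\rangle,$$
where $\pi\in S$ and $\xi$ runs over the unit vectors of $\overline{\pi(D')H_\pi}$.

Fix one such pair $(\pi,\xi)$. Write $\zeta=\zeta_\pi$, $\mu=\mu_\pi$ and $\tau=\langle\xi,\sigma_\pi(n)\xi\rangle$. The two formulas for $h$ give
$$|h(\nu\zeta)-h(\nu)|\le\delta\quad(\nu\in\mathbb T),\qquad h(-\mu)\le-\varepsilon+\delta.$$
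For $0\le k<m$ we therefore have $h(-\mu\zeta^k)\le-\varepsilon+m\delta=-\varepsilon/2$. So $\operatorname{Re}(\mu\zeta^k\tau)\ge\varepsilon/2$. Summing over $k$ gives
$$\frac{m\varepsilon}2\le\Big|\sum_{k=0}^{m-1}\zeta^k\Big|\le\frac2{|1-\zeta|}\le\frac2\varepsilon.$$
This contradicts the choice of $m$. ∎

**Proof of the first assertion of Theorem A and of the equivalence of (1)–(4).** The locally scalar elements form a closed subspace. So a regular inclusion is aperiodic as soon as all its normalizers are locally scalar. The first assertion now follows from Proposition 3.2(a) and Lemma 2.3.

Clearly (1) implies (2). Assume (2). By Proposition 3.2(b), the inclusion is aperiodic. By (2.2) and regularity, the closed left ideal $\{a:\Phi(a^*a)=0\}$ is also a right ideal. It meets $B$ trivially, so it is zero. This proves (3). Lemma 2.3 shows that (3) implies (4). Finally, (4) implies (1) because all pseudo-expectations are then faithful. ∎

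## 4. Proof of Theorem C

Throughout, $K=J\cap B$. The containment $J^\perp\cap B\subseteq K^\perp$ always holds.

**(a)** Let $(A,B)$ be hereditarily essential, and let $J$ be *any* ideal. Then $H=\overline{\operatorname{span}}\,K^\perp JK^\perp$ is an ideal of the intermediate C\*-algebra $B+H$. An element of $H\cap B$ lies in $K$, so it annihilates $H$ and is zero. Hence $H=0$, which gives $K^\perp\subseteq J^\perp$. Thus the identity in (R) holds for all ideals.

In the second case we follow Exel's argument [E, §3]. By (INV), $J'=\overline{\operatorname{span}}\,AK$ is an ideal, and $K^\perp\subseteq J'^\perp$. If $J$ is regular, then $J\cap J'^\perp$ is a regular ideal meeting $B$ in $K\cap J'^\perp=0$. So it is zero, and $K^\perp\subseteq J'^\perp\subseteq J^\perp$.

**(b)** Applying (R) to $J^\perp$ shows that $J\cap B=(J^\perp\cap B)^\perp$ is regular. The map $J\mapsto J\cap B$ preserves intersections and complements, so it is a Boolean homomorphism. If $J\cap B=0$, then $B\subseteq J^\perp$, so $J=0$. Thus the map is injective. Also $KAK^\perp\subseteq J\cap J^\perp=0$.

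Conversely, let $K\in\operatorname{Reg}(B)$ satisfy $KAK^\perp=0$. The regular ideal $J=(\overline{\operatorname{span}}\,AK^\perp A)^\perp$ satisfies $K\subseteq J\cap B\subseteq K^{\perp\perp}=K$.

**(c)** By (I3), $a\in L^\Phi_K$ if and only if $k^*\Phi(a^*a)k=0$ for all $k\in K^\perp$. For faithful $\Phi$ this gives
$$L^\Phi_K=\{a\in A:aK^\perp=0\}.\tag{4.1}$$
Suppose $J=L^\Phi_{J\cap B}$ for all regular $J$. The case $J=0$ shows that $\Phi$ is faithful. Then (4.1) gives $JK^\perp=0$, so (R) holds.

Conversely, suppose that $\Phi$ is faithful, (R) holds and $J$ is regular. By (4.1), $J\subseteq L_K^\Phi$. Let $a\in L^\Phi_K$ and $y\in J^\perp$. Then $yaK^\perp=0$ by (4.1), and $yaK=0$ because $ya\in J^\perp$. By (I3), $\Phi((ya)^*ya)$ is annihilated by both $p_K$ and $1-p_K$. Hence $ya=0$, and so $a\in J^{\perp\perp}=J$.

**(d)** Put $p=p_K$. Since $K$ is regular, $B/K\cong(1-p)B$. Moreover,
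$$K^\perp\subseteq(1-p)B\subseteq(1-p)I=I(K^\perp).$$
By (I1),
$$I(B/K)=(1-p)I.\tag{4.2}$$

Suppose $J$ is regular. All pseudo-expectations $\Phi$ of $(A,B)$ are faithful, so $J=L^\Phi_K$ by (a) and (c). Thus $(1-p)\Phi$ vanishes on $J$ and descends to a *faithful* pseudo-expectation of the quotient.

Every pseudo-expectation $\psi$ of the quotient arises in this way: it is induced by the pseudo-expectation $a\mapsto\psi(a+J)+p\Phi(a)$, as in [PZ, Theorem 3.8]. Hence the quotient is hereditarily essential, and in particular it has the ideal intersection property.

Finally, suppose the quotient has the ideal intersection property. The proof of (a) applies to all ideals, so $J^{\perp\perp}\cap B=K^{\perp\perp}=K$. Thus $J^{\perp\perp}/J$ meets $B/K$ trivially, and $J=J^{\perp\perp}$. ∎

**Example.** Embed $\mathbb C^3$ in $M_2\oplus M_2$ by $(a,b,c)\mapsto\operatorname{diag}(a,b)\oplus\operatorname{diag}(b,c)$. This inclusion has the ideal intersection property and a faithful conditional expectation, but (R) fails for $J=M_2\oplus0$.

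Now represent $M_2\oplus M_2$ faithfully and unitally with infinite multiplicity, and add the compact operators to both algebras. Every nonzero ideal of an intermediate algebra contains the compacts, so the new inclusion is hereditarily essential. It fails (INV), as one sees modulo the compacts. So Theorem C covers inclusions outside the scope of [E] and of [BFPR, Theorem 3.11].

## 5. The Cartan envelope

Until Proposition 5.4, $(A,B)$ is regular and aperiodic, and its pseudo-expectation $\Phi$ is faithful. Put $N=N(A,B)$. The letters $p,q$ denote central projections of $I$. For $n\in N$, let $c(n)$ be the central support of $\Phi(n)$ in $I$. Note that $c(n^*)=c(n)$.

**Lemma 5.1.** *For every $n\in N$, we have $\Phi(n)^*\Phi(n)=c(n)\,n^*n$.*

*Proof.* Assume $n\ne0$. Put $h=n^*n\in B$ and $g=\Phi(n)^*\Phi(n)\le h$. For $b\in B$, the bimodule property gives
$$gbh=\Phi(n^*)(nbn^*)\Phi(n)=hbg.\tag{5.1}$$
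Letting $b$ run through an approximate unit shows that $g$ and $h$ commute.

Put $D_0=\operatorname{her}(h)$. A maximal abelian subalgebra of $I$ containing $g,h,p_{D_0}$ has Stonean spectrum. So the bounded function $g/h$ on $\{h>0\}$ extends continuously to the whole spectrum. This gives $0\le z_0\le p_{D_0}$ with $g=z_0h=hz_0$.

By (5.1), $z_0$ commutes with $hBh$. By (I2) and (I3), it is central in $p_{D_0}Ip_{D_0}$. The centre of this corner is $Z(I)p_{D_0}$ [Be, §6]. Hence $g=zh$ for some $z\in Z(I)$ with $0\le z\le1$.

For $b\in B$ we also have
$$h\,\Phi(n)^*b\,\Phi(n)=\Phi(n^*)(nn^*b)\Phi(n)=g\,n^*bn=h\,z\,n^*bn.$$
Since $h^{1/k}n^*\to n^*$, both $\Phi(n)^*b\Phi(n)$ and $zn^*bn$ lie in $\overline{hI}$, where left multiplication by $h$ is injective. Therefore
$$\Phi(n)^*b\,\Phi(n)=z\,n^*bn.\tag{5.2}$$

Suppose $zq\le t^2q$ with $0<t<1$. We claim that $q\Phi(n)$ is negligible. By (2.1), it suffices to treat $D\subseteq K_{1-q}$, where $\|q\Phi(n)\|_D=0$, and $D\subseteq K_q$. In the second case, shrink $D$ so that $\|n-\lambda\|_D\le\varepsilon$. By (5.2),
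$$|\lambda|-\varepsilon\le\|\Phi(n)\|_D\le t\|n\|_D\le t(|\lambda|+\varepsilon).$$
Hence $|\lambda|\le2\varepsilon/(1-t)$ and $\|q\Phi(n)\|_D\le\varepsilon+2\varepsilon/(1-t)$. This proves the claim.

By Lemma 2.3, $qc(n)=0$ for every such $q$. The spectrum of $Z(I)$ has a basis of clopen sets, so $zc(n)=c(n)$. Thus $g=c(n)g=c(n)zh=c(n)h$. ∎

Extend $\Phi$ unitally to $A^+$. Let $\mathcal E$ be its KSGNS Hilbert $I$-module [L, Chapter 5], with cyclic vector $\xi$. Thus $\langle\xi,a\xi\rangle=\Phi(a)$, and $b\xi=\xi b$ for $b\in B$. The vectors $n\xi t$, with $n\in N\cup\{1\}$ and $t\in I$, span a dense subspace. Since $\Phi$ is faithful, we may regard $A$ as a subalgebra of $\mathcal L(\mathcal E)$.

**Lemma 5.2.** *The submodule $\mathcal E_p=\{\eta\in\mathcal E:K_{1-p}\eta=0\}$ is the range of a projection $P_p\in\mathcal L(\mathcal E)$ commuting with $B$. We have*
$$P_{1-p}=1-P_p,\qquad P_pP_q=P_{pq},\qquad P_p\xi=\xi p,\qquad kP_p=k\quad(k\in K_p).$$
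*For each $n\in N$ there is a central projection $p^n$ of $I$ with $P_pn=nP_{p^n}$.*

*Proof.* For $n\in N\cup\{1\}$, let $M^n_p$ be the ideal of $B$ generated by $n^*K_pn$, and let $p^n$ be its support projection. In particular, $p^1=p$. Since $nBn^*\subseteq B$,
$$M_p^nM_q^n\subseteq M^n_{pq}\subseteq M_p^n\cap M_q^n.$$
Hence $(pq)^n=p^nq^n$ and $p^n(1-p)^n=0$.

Put $r=1-p^n-(1-p)^n$. If $b\in K_r$ and $k\in K_p\cup K_{1-p}$, then $b^*n^*k^*knb=0$. So $nbb^*n^*\in B$ annihilates both $K_p$ and $K_{1-p}$, and therefore $nb=0$. By (I3), $\Phi(n^*n)r=0$, so $n\xi r=0$. Thus
$$n\xi=n\xi p^n+n\xi(1-p)^n.\tag{5.3}$$

Let $\mathcal F_p$ be the closed submodule generated by all the vectors $n\xi p^n$. For $k\in K_{1-p}$ we have $n^*k^*kn\,p^n=0$. Hence $\mathcal F_p\subseteq\mathcal E_p$. If $\eta\in\mathcal E_{1-p}$, $b\in B$ and $k\in K_p$, then $nbn^*k\in K_p$, so
$$\langle\eta,n\xi\rangle\,bn^*kn=\langle\eta,(nbn^*k)n\xi\rangle=0.$$
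By (I3), $\langle\eta,n\xi\rangle p^n=0$. Hence $\mathcal F_p\perp\mathcal E_{1-p}$.

Together with (5.3), these facts give $\mathcal E=\mathcal F_p\oplus\mathcal F_{1-p}$ and $\mathcal F_p=\mathcal E_p$. So $P_p$ exists and $P_pn\xi=n\xi p^n$. This gives the first three identities. The fourth holds because $K_p\mathcal E_{1-p}=0$. The submodule $\mathcal E_p$ is $B$-invariant, so $P_p$ commutes with $B$.

Finally, $n^*K_pn\subseteq K_{p^n}$ and $n^*K_{1-p}n\subseteq K_{1-p^n}$. These give $n\mathcal E_{1-p^n}\subseteq\mathcal E_{1-p}$ and $n\mathcal E_{p^n}\subseteq\mathcal E_p$. Hence $P_pn=nP_{p^n}$. ∎

By Lemma 5.2, the operators $nP_p$ with $n\in N$ form a $*$-semigroup. Let $\widetilde A$ be its closed span, a C\*-algebra containing $A$. Put
$$\widetilde\Phi(T)=\langle\xi,T\xi\rangle,\qquad\widetilde B=\{T\in\widetilde A:T\xi,\ T^*\xi\in\xi I\}.$$

**Lemma 5.3.** *$(\widetilde A,B)$ is an aperiodic inclusion, and its pseudo-expectation $\widetilde\Phi$ is faithful. The set $\widetilde B$ is a C\*-algebra containing $B$ and normalized by $N$, and $\widetilde\Phi|_{\widetilde B}$ is an injective $*$-homomorphism. There is a faithful conditional expectation $\widetilde E:\widetilde A\to\widetilde B$ with $\widetilde\Phi\widetilde E=\widetilde\Phi$ and*
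$$\widetilde E(nP_p)=nP_{c(n)p}.\tag{5.4}$$

*Proof.* Since $P_p$ commutes with $B$, an approximate unit of $B$ is one for $\widetilde A$. We have $d\,nP_p\,d'=dnd'$ for $d,d'\in K_p$, and $d\,nP_p\,d'=0$ for $d,d'\in K_{1-p}$. By (2.1), $nP_p$ is locally scalar. So $(\widetilde A,B)$ is aperiodic.

If $\widetilde\Phi(T^*T)=0$, then $T\xi=0$. By (2.2), also $Tn\xi=0$ for all $n\in N$. Hence $T=0$. Thus $\widetilde\Phi$ is faithful; equivalently, $\xi$ is separating for $\widetilde A$.

For $T\in\widetilde B$ we have $T\xi=\xi\widetilde\Phi(T)$. It follows that $\widetilde B$ is a C\*-algebra containing $B$, on which $\widetilde\Phi$ is an injective $*$-homomorphism. Also $\widetilde BP_p\subseteq\widetilde B$.

Let $n\in N$ and $c=c(n)$. By Lemma 5.1, the vector $\eta=n\xi c-\xi\Phi(n)$ satisfies
$$\langle\eta,\eta\rangle=cn^*n-\Phi(n)^*\Phi(n)=0.$$
Thus $nP_c\xi=\xi\Phi(n)$. In particular, $P_{1-c}nP_c$ kills $\xi$, so it is zero. The same holds for $n^*$. Hence $n$ commutes with $P_c$, and $nP_c\in\widetilde B$.

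Therefore $nP_{cp}\in\widetilde B$, and $\widetilde\Phi(nP_{cp})=\Phi(n)p=\widetilde\Phi(nP_p)$. Since $\widetilde\Phi(\widetilde B)$ is closed, it equals $\widetilde\Phi(\widetilde A)$. So $\widetilde E=(\widetilde\Phi|_{\widetilde B})^{-1}\widetilde\Phi$ is a faithful conditional expectation satisfying (5.4).

It remains to show that $N$ normalizes $\widetilde B$. Let $T\in\widetilde B$ and $n\in N$. Put $h=n^*n$ and $R=n^*Tn-\widetilde E(n^*Tn)$. The space $\ker\widetilde E=\ker\widetilde\Phi$ is a self-adjoint $\widetilde B$-bimodule containing $R$. By (2.2), it is invariant under conjugation by $n$ and $n^*$. So it contains
$$(nR^*n^*)\,Tnn^*=n(R^*n^*Tn)n^*,$$
and hence also $h(R^*n^*Tn)h$. Since $\widetilde E(R^*R)=\widetilde E(R^*n^*Tn)$, we get $\widetilde E(hR^*Rh)=0$, so $Rh=0$. But $Rh^{1/k}\to R$. Thus $R=0$ and $n^*Tn\in\widetilde B$. ∎

**Proof of (3)⇒(5) in Theorem A.** Put
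$$A_1=C^*(A\cup\widetilde E(A)),\qquad B_1=A_1\cap\widetilde B.$$
Then $A_1$ is the closed span of the $*$-semigroup $\mathcal S$ generated by $N\cup\widetilde E(N)$. Every $T\in\mathcal S$ has the form $nP_p$ with $n\in N$. Since $T^*T=n^*nP_p$, (5.4) gives
$$\widetilde E(T)=\lim_k\widetilde E(n)(T^*T)^{1/k}\in A_1.$$
So $E=\widetilde E|_{A_1}$ is a faithful conditional expectation onto $B_1$, and (E3) holds.

The map $\widetilde\Phi|_{B_1}$ gives (E4), and hence $I(B_1)=I$. The semigroup $N\subseteq A_1$ normalizes $\widetilde B$, which gives (E2). Thus $\mathcal S\subseteq N(A_1,B_1)$, and $(A_1,B_1)$ is regular.

Every pseudo-expectation of $(A_1,B_1)$ is also one of the aperiodic inclusion $(A_1,B)$, so there is only one. By the first assertion of Theorem A, $(A_1,B_1)$ is aperiodic. This proves (E1). ∎

We prove uniqueness under a weakened form of (E2). This lets us treat quotients without lifting their normalizers.

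**Proposition 5.4.** *Let $(A,B)$ be regular. Let $(A',B')$ satisfy (E1), (E3) and (E4), with $A\subseteq A'$, $B\subseteq B'$ and expectation $E'$. Suppose that $N_0=N(A,B)\cap N(A',B')$ has dense span in $A$. Then $(A,B)$ satisfies condition (4) of Theorem A, and there is an isomorphism $A'\to A_1$ that fixes $A$ and maps $B'$ onto $B_1$. In particular, $(A',B')$ is a Cartan envelope.*

*Proof.* Use (E4) to regard $B'$ as a subalgebra of $I=I(B')$. Any pseudo-expectation of $(A,B)$ extends to a completely positive contraction $A'\to I$. This extension fixes $B'$ by (I1), so it equals $E'$ by Lemma 2.3. Thus $\Phi=E'|_A$ is the unique pseudo-expectation, and it is faithful. This proves (4), and hence (3).

Now apply Lemmas 5.1–5.3 to $(A',B')$ as well, marking the resulting objects with primes. The expectation $\widetilde E'$ restricts to $E'$ on $A'$. So (5.4) gives
$$E'(n)=nP'_{c(n)}\qquad(n\in N_0).\tag{5.5}$$

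The map $a\xi t\mapsto a\xi't$ identifies $\mathcal E$ isometrically with the closed submodule of $\mathcal E'$ generated by the vectors $n\xi'$, $n\in N_0\cup\{1\}$. This submodule is invariant under $A$. By Lemma 5.2 it is invariant under every $P'_p$. By (5.5) and (E3), it is therefore invariant under $A'$. It contains $\xi'$, so $\mathcal E=\mathcal E'$.

Since $K_{1-p}\subseteq K'_{1-p}$, we have $P'_p\le P_p$. The same holds for $1-p$, so $P'_p=P_p$. By (5.4) and (5.5), $E'$ and $\widetilde E$ agree on $N_0$, and hence on $A$. Thus $A'=A_1$ in $\mathcal L(\mathcal E)$.

For $b\in B'$ we have $b\xi=\xi b$, so $B'\subseteq B_1$. If $T\in B_1$, then $T-E'(T)$ lies in $\widetilde B\cap\ker\widetilde\Phi=0$. Hence $B'=B_1$. ∎

Proposition 5.4 gives (5)⇒(4) and the uniqueness of the envelope. This completes the proof of Theorem A.

**Remark 5.5.** Let $B$ be abelian and $(A,B)$ pseudo-Cartan. Pitts's envelope satisfies (E2) and (E3) by definition, and (E4) by [P2, Proposition 2.4.4]. It satisfies (E1) because a Cartan inclusion has a unique pseudo-expectation, and so is aperiodic by Theorem A. By uniqueness, it is our envelope. Thus Theorem B contains [BFPR, Theorem 4.6].

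## 6. Proof of Theorem B

Use the model of $(A_1,B_1)$ from Section 5, and regard $B_1$ as a subalgebra of $I$. Then $E$ is the unique pseudo-expectation of both $(A_1,B)$ and $(A_1,B_1)$. It is faithful and extends $\Phi$. So both inclusions are hereditarily essential. We can apply Theorem C to $(A_1,B)$ because that theorem does not require regularity.

*The regular ideals.* The algebra $A_1$ is the closed span of elements $nP_q$, and $P_q$ commutes with $B$. Hence
$$K_pAK_{1-p}=0\iff K_pA_1K_{1-p}=0.$$
By Theorem C(a) and (b), intersection with $B$ identifies $\operatorname{Reg}(A)$ and $\operatorname{Reg}(A_1)$ with the same Boolean algebra. By Theorem C(c), the ideals corresponding to a member $K=K_p$ are
$$J=\{a\in A:\Phi(a^*a)\in pI\},\qquad J_1=\{x\in A_1:E(x^*x)\in pI\}.$$
Thus $J=J_1\cap A$, and $K_1:=J_1\cap B_1=B_1\cap pI$.

By (I3), the annihilator of $K$ in $B_1$ is $B_1\cap(1-p)I$. By (I4) applied to $B_1$, the double annihilator of $K$ in $B_1$ is therefore $K_1$. This proves the first assertion.

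*The quotients.* Quotient maps send normalizers to normalizers, so $(A/J,B/K)$ and $(A_1/J_1,B_1/K_1)$ are regular. By Theorem C(d) they are hereditarily essential, so both satisfy conditions (1)–(5) of Theorem A. Since $J=J_1\cap A$, the first inclusion embeds in the second.

Identify $B_1/K_1$ with $(1-p)B_1$. By Theorem C(d), the faithful pseudo-expectation of the second inclusion is
$$x+J_1\longmapsto(1-p)E(x).$$
Its range is $B_1/K_1$, so it is a conditional expectation, and (E1) holds. The same formula shows that (E3) passes to the quotient. By (4.2),
$$B/K\subseteq B_1/K_1\subseteq(1-p)I=I(B/K),$$
which is (E4).

Finally, the image of $N(A,B)$ has dense span in $A/J$ and normalizes both $B/K$ and $B_1/K_1$. By Proposition 5.4, $(A_1/J_1,B_1/K_1)$ is the Cartan envelope of $(A/J,B/K)$. ∎
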